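# Rotating black holes in Eddington-inspired Born-Infeld gravity with a Maxwell field: existence down to zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct rotating charged black holes in Eddington-inspired Born-Infeld gravity coupled to Maxwell electrodynamics, up to and including the extremal limit. The construction also covers Born-Infeld electrodynamics with an independent parameter, and Einstein-Born-Infeld theory. Every Kerr-Newman black hole has a counterpart solving the full field equations, provided that the coupling times $Q^2/M^4$ is below a constant that does not depend on spin, charge or temperature. The solutions are power series in the coupling that converge uniformly over the whole family. The extremal ones join an asymptotically flat region to an AdS$_2$ throat and extend continuously through a degenerate horizon. For one sign of the coupling we obtain black holes with regular horizons that violate the Kerr-Newman mass bound.

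## I. Introduction

In General Relativity (GR), rotating charged black holes are described by the Kerr-Newman family, which runs from the Schwarzschild solution to the extremal ones. A comparison between GR and a modified theory in the strong-field regime needs the counterpart of this family in the modified theory. The extremal end deserves particular attention, because small corrections to the action have large effects there [1].

For Eddington-inspired Born-Infeld (EiBI) gravity [2], Guerrero, Mora-Pérez, Olmo, Orazi and Rubiera-Garcia [3] found an exact rotating black hole by mapping the theory to GR. Their source is a Born-Infeld electrodynamics whose parameter is tuned to the gravitational one, so that the Einstein-frame solution is exactly Kerr-Newman. They note that the physically more interesting case is EiBI gravity with an ordinary Maxwell field. Later exact solutions [4,5] also start from a GR seed and accept the matter that the map produces.

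The Maxwell case is equivalent to GR with Born-Infeld electrodynamics [6], where no rotating asymptotically flat black hole is known in closed form. Numerical solutions exist, but the method loses accuracy near extremality [7]. Exact extremal near-horizon geometries were found in [8], without an exterior. First-order corrections have been computed as expansions in spin and charge [9] and numerically [1]. The latter work finds tidal forces that diverge as the temperature goes to zero, which makes it unclear whether perturbation theory describes any solution in that limit.

At a fixed non-extremal background, one expects small deformations to be accessible through the implicit function theorem. Chodosh and Shlapentokh-Rothman carried out such a construction for Kerr with matter [10]. An argument of that kind gives a range of couplings that depends on the background, and it gives no control as the throat becomes infinitely long.

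Our aim is to remove both the tuning of [3] and any restriction on the temperature. We prove existence in a single range of couplings valid for all Kerr-Newman black holes, including the extremal ones, and we determine the geometry of the extremal solutions. The price is that the solutions are convergent series rather than closed expressions, and that the field must be weak compared with the Born-Infeld scale.

We use the harmonic map form of the Einstein-Maxwell equations and its negative curvature, due to Mazur, Bunting and Weinstein [11]. The view of an extremal throat as a tangent map is taken from Han, Khuri, Weinstein and Xiong [12]. Uniformity comes from two further ingredients: a spectral gap in the throat, and a way of solving for the conformal factor that produces no growth along it.

Sec. II recalls the mapping and reduces the field equations. Sec. III contains the uniform linear theory. In Sec. IV we construct the solutions and study their horizons and mass, and Sec. V gives our conclusions.

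## II. The mapping and the reduced equations

### A. EiBI gravity with electromagnetic fields

With $G=1$ and a symmetric Ricci tensor, the action is

$$
S=\frac1{16\pi}\int d^4x\left[\frac2\epsilon\left(\sqrt{-|g_{\mu\nu}+\epsilon R_{\mu\nu}(\Gamma)|}-\sqrt{-g}\right)+\sqrt{-g}\,L_b(g,F)\right],\tag{1}
$$

$$
L_b=\frac1b\left[\sqrt{1-2bF_{\mu\nu}F^{\mu\nu}-b^2(F_{\mu\nu}F^{*\mu\nu})^2}-1\right].
$$

Maxwell electrodynamics is $b=0$. The model of [3], with the pseudoscalar invariant included, is $b=-\epsilon$. Einstein-Born-Infeld theory is $\epsilon=0$, with $b<0$ the usual sign.

The theory has the equivalent two-metric Lagrangian

$$
\sqrt{-q}\left[R(q)+\frac{q^{\mu\nu}g_{\mu\nu}-2}{\epsilon}\right]+\sqrt{-g}\left[L_b(g,F)-\frac2\epsilon\right],
$$

where $\Gamma$ is the Levi-Civita connection of $q$. Varying $q$ gives

$$
g_{\mu\nu}=q_{\mu\nu}-\epsilon R_{\mu\nu}(q).\tag{2}
$$

The metric $g$ appears algebraically. Eliminating it leaves GR with the Lagrangian [6,13]

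$$
R(q)+L_\eta(q,F),\qquad \eta=\epsilon+b .\tag{3}
$$

To check this, take a $q$-orthonormal frame in which the fields $E$ and $B$ are parallel. By symmetry, $g=we^{\zeta}q$ on the plane of time and the field direction, and $g=we^{-\zeta}q$ on the orthogonal plane. Now $L_b$ is the stationary value over $z$ of $(2/b)\sinh^2z+2e^{-2z}E^2-2e^{2z}B^2$. After a shift of $z$, the terms other than $R(q)$ become

$$
\frac2\epsilon(2w\cosh\zeta-1-w^2)+\frac{2w^2}{b}\sinh^2(z-\zeta)+2e^{-2z}E^2-2e^{2z}B^2 .
$$

The first two terms are a quadratic polynomial in $(w\cosh\zeta,w\sinh\zeta)$, with stationary value $(2/\eta)\sinh^2z$. This gives (3). For weak fields the stationary $g$ is analytic in $(F,\epsilon,b)$, so null fields and vanishing parameters follow by continuity.

Thus every solution of (3) with $(|\epsilon|+|b|)(E^2+B^2)$ small gives a solution of (1) through (2). The solution of [3] corresponds to $\eta=0$.

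### B. Stationary axisymmetric fields

We take

$$
q=e^{-2u}(d\phi-\omega\,dt)^2+e^{2u}\left[-W^2dt^2+e^{2K}(ds^2+d\theta^2)\right],\qquad A=A_t\,dt+\psi\,d\phi,\tag{4}
$$

with all functions depending on $(s,\theta)$. Below, $\nabla$ is the flat gradient in these two variables, subscripts on scalars denote derivatives, and $(a_s,a_\theta)^\perp=(-a_\theta,a_s)$. The field equations that mix $(t,\phi)$ with $(s,\theta)$ hold by the symmetry $(t,\phi,A)\to(-t,-\phi,-A)$.

Introduce the electric displacement $\mathbf D$ by a Legendre transformation. Up to a constant factor and a divergence, (3) reduces to

$$
\nabla W\!\cdot\!\nabla K-W|\nabla u|^2+\frac{e^{-4u}}{4W}|\nabla\omega|^2+2\mathbf D\cdot(\nabla A_t+\omega\nabla\psi)-We^{2u+2K}\mathcal H ,
$$

where $\mathcal H$ is the Born-Infeld Hamiltonian. Gauss's law gives $\mathbf D=(\nabla\chi)^\perp$. In terms of $\Xi_{ij}=e^{-2K}(\psi_i\psi_j+\chi_i\chi_j)$,

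$$
\mathcal H=\frac{1-\sqrt{\det(1-4\eta\Xi)}}{2\eta},\qquad 
\gamma\equiv\frac{\partial\mathcal H}{\partial\Xi}=\frac{1-4\eta\,\mathrm{adj}\,\Xi}{\sqrt{\det(1-4\eta\Xi)}} .\tag{5}
$$

The equations for $\omega$ and $\mathbf D$ are solved by introducing a twist potential $v$:

$$
\nabla\omega=2We^{4u}\Theta^\perp,\qquad \nabla A_t+\omega\nabla\psi=We^{2u}(\gamma\nabla\chi)^\perp,\qquad \Theta=\nabla v+2\psi\nabla\chi .\tag{6}
$$

The map $\Phi=(u,\psi,\chi,v)$ takes values in the complex hyperbolic plane, with metric $du^2+e^{2u}(d\psi^2+d\chi^2)+e^{4u}(dv+2\psi\,d\chi)^2$. Its sectional curvatures lie in $[-4,-1]$ [11]. Define

$$
\mathcal E=|\nabla\Phi|^2+f,\qquad f=e^{2u+2K}(\mathcal H-\mathrm{tr}\,\Xi)=\eta\,e^{2u+2K}\left[(\mathrm{tr}\,\Xi)^2-4\det\Xi\right]+O(\eta^2).
$$

The remaining equations follow from the Lagrangian $\nabla W\cdot\nabla K-W\mathcal E$. With $\sigma=\sin\theta$ and $f_K=\partial f/\partial K$, they state that the following quantities vanish:

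$$
\begin{aligned}
\mathcal F_1&=W^{-1}\nabla\!\cdot\!(W\nabla u)-2e^{4u}|\Theta|^2-e^{2u+2K}\mathcal H,\\
\mathcal F_2&=\sigma^{-1}e^{-u}\left[W^{-1}\nabla\!\cdot\!(We^{2u}\gamma\nabla\psi)-2e^{4u}\Theta\!\cdot\!\nabla\chi\right],\\
\mathcal F_3&=\sigma^{-1}e^{-u}\left[W^{-1}\nabla\!\cdot\!(We^{2u}\gamma\nabla\chi)+2e^{4u}\Theta\!\cdot\!\nabla\psi\right],\\
\mathcal F_4&=\sigma^{-2}e^{-2u}\,W^{-1}\nabla\!\cdot\!(We^{4u}\Theta),\\
\mathcal F_5&=W^{-1}\nabla^2W+f_K,\\
\mathcal F_6&=\nabla^2K+\mathcal E .
\end{aligned}\tag{7}
$$

The equations $\mathcal F_3=\mathcal F_4=0$ are the integrability conditions of (6).

Varying the conformal class of the two-metric gives one more equation, the constraint $\tau_{ij}=0$. Here $\tau$ is the trace-free part of

$$
W_{ij}-K_iW_j-K_jW_i+W\mathcal T_{ij},\qquad 
\mathcal T_{ij}=2u_iu_j+2e^{4u}\Theta_i\Theta_j+2e^{2u+2K}(\gamma\Xi)_{ij}.\tag{8}
$$

If $\mathcal F_1,\dots,\mathcal F_4$ vanish, the chain rule gives $\partial_j(W\mathcal T_{ij})=W(\mathcal E_i-f_KK_i)$. Also $\mathcal T_{ii}=2\mathcal E-f_K$. Hence, if $\mathcal F_5$ vanishes too, we have the Bianchi identity

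$$
\partial_j\tau_{ij}=-\mathcal F_6\,W_i .\tag{9}
$$

## III. Uniform perturbation theory of the Kerr-Newman solution

### A. The seed and its deformations

We set the seed mass to $M_0=1$, so that $m^2=1-a^2-Q^2\ge0$. **No constant below depends on $a$ or $Q$.** The radial coordinate is

$$
r=1+m\cosh s\quad(m>0,\ s\ge0),\qquad r=1+e^s\quad(m=0,\ s\in\mathbb R).
$$

Put $\Delta=(r-1)^2-m^2=r_s^2$, $\Sigma=r^2+a^2\cos^2\theta$ and $\mathcal A=(r^2+a^2)^2-a^2\sigma^2\Delta$. The seed is

$$
e^{-2u_0}=\frac{\mathcal A\sigma^2}{\Sigma},\quad e^{2K_0}=\mathcal A\sigma^2,\quad W_0=\sqrt\Delta\,\sigma,\quad \omega_0=\frac{a(2r-Q^2)}{\mathcal A},
$$

$$
\psi_0=\frac{Qar\sigma^2}{\Sigma},\qquad \chi_0=\frac{Q(r^2+a^2)\cos\theta}{\Sigma},
$$

$$
\Theta_0=\frac{\sigma^3}{\Sigma^2}\left[a^3(2r-Q^2)\sqrt\Delta\,\sigma\cos\theta\,ds-\tfrac12\mathcal A^2\,\partial_r\omega_0\,d\theta\right].
$$

Apart from explicit powers of $r$, $\sigma$ and $\sqrt\Delta$, these are smooth functions of $(1/r,\cos\theta,a,Q)$ on a compact set. This is why the coefficient bounds below are uniform. We also write $c=(r-1)/\sqrt\Delta$, which equals $\coth s$ for $m>0$ and $1$ for $m=0$.

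We parametrize deformations by

$$
\begin{gathered}
u=u_0+V_1,\qquad \psi=\psi_0+e^{-u_0}\sigma V_2,\qquad \chi=\chi_0+e^{-u_0}\sigma V_3,\\
v=v_0+e^{-2u_0}\sigma^2V_4-2\psi_0e^{-u_0}\sigma V_3,\qquad W=W_0e^{\ell},\qquad K=K_0+k .
\end{gathered}\tag{10}
$$

The variation $\xi$ of $\Phi$ then has orthonormal components $(V_1,\sigma V_2,\sigma V_3,\sigma^2V_4)$.

All unknowns are even across $\theta=0,\pi$, and across $s=0$ if $m>0$. They can therefore be regarded as functions on the cylinder $\mathbb R\times S^1$. We also impose equatorial symmetry: $V_3$ and $V_4$ are odd under $\theta\to\pi-\theta$, and the other unknowns are even.

Fix an integer $j\ge4$ and set $\alpha=1/2$, $\delta=3/4$. Let $C^j_\delta$ be the space with norm

$$
\sup_{s_0}\ r(s_0)^\delta\,\|\cdot\|_{C^{j,\alpha}(|s-s_0|\le1)} .
$$

This norm requires decay at infinity but only boundedness along the throat.

The functions $\ell$ and $k$ need special treatment. Write $\ell=\bar\ell(s)+\hat\ell$, where $\hat\ell$ has zero mean for the measure $\sigma^2d\theta$. We use $y=d\bar\ell/ds$ as the unknown, with $\bar\ell(\infty)=0$ and $y$ odd if $m>0$. This is possible because (7) involves only $\nabla\ell$.

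For $k$ we take an unknown $\hat k$ of zero mean for $d\theta$ and set

$$
k=\hat k-(\hat k+2V_1)\big|_{\theta=0}.\tag{11}
$$

This builds in $k+2V_1=0$ on the axis, which is the condition for no conical singularity. In exchange, we impose at first only $\Pi\mathcal F_6=0$, where $\Pi$ subtracts the $\theta$-average.

The unknown is thus $Z=(V,\hat\ell,\hat k,y)$, with $y\in C^{j+1}_\delta$ and the other entries in $C^{j+2}_\delta$. The system to be solved is

$$
\mathcal F(Z,\eta)\equiv(\mathcal F_1,\dots,\mathcal F_5,\Pi\mathcal F_6)=0 .
$$

**Lemma 1.** *The map $\mathcal F(\cdot,0)$ is analytic and uniformly bounded from a fixed complex ball into $C^j_\delta$, and $\mathcal F(0,0)=0$. There is $\rho_0>0$ such that, for $\|Z\|\le\rho_0|Q|$ and $|\eta|Q^2$ small, $\mathcal F$ is analytic in $(Z,\eta)$ and*

$$
\|\mathcal F(Z,\eta)-\mathcal F(Z,0)\|\le C|\eta||Q|^3 .\tag{12}
$$

*The corresponding bounds hold locally in $s$.*

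*Proof.* We must check that the factors $1/\sigma$ and $c$ cause no loss of derivatives. Recall that an odd $C^{j+1,\alpha}$ function divided by its variable is $C^{j,\alpha}$. We work on an interval of $s$ of length two.

Let $\mathcal S$ be the Banach algebra of even $h\in C^{j+1,\alpha}$ with $h_\theta/\sigma\in C^{j,\alpha}$. It contains the even elements of $C^{j+2,\alpha}$, of $\sigma\partial_\theta C^{j+2,\alpha}$ and of $\sigma^2C^{j+1,\alpha}$.

Let $\mathcal P$ consist of the covectors $p=\sigma^2p_1\,ds+\sigma p_2\,d\theta$. Here $p_2\in\mathcal S$, while $p_1\in C^{j+1,\alpha}$ is even in $\theta$ and, if $m>0$, odd in $s$.

By (10), $\nabla\psi/r$, $\nabla\chi/r$ and $\Theta/(r\sigma)^2$ belong to $\mathcal P$. The functions $r\sigma e^{u}$ and $e^K/(r^2\sigma)$ are invertible even elements of $C^{j+2,\alpha}$. Consequently $\Xi_{ss}$, $\Xi_{\theta\theta}$, $\det\Xi$ and $\mathcal H$ lie in $\mathcal S$, and $\Xi_{s\theta}/\sigma\in C^{j+1,\alpha}$. Equation (5) then shows that $\gamma$ maps $\mathcal P$ to itself.

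For $p\in\mathcal P$,

$$
W^{-1}\nabla\!\cdot\!(W\sigma^{-2}p)=(\partial_s+c+\ell_s)p_1+\sigma^{-1}(\partial_\theta+\ell_\theta)p_2\ \in C^{j,\alpha}.
$$

This covers the divergences in $\mathcal F_2$, $\mathcal F_3$ and $\mathcal F_4$. Their other terms have the form $\sigma^{-2}p\cdot p'$ and are regular.

In $\mathcal F_1$, the part $-\ln\sigma$ of $u$ contributes $1-\ell_\theta\cot\theta$, which is regular. In $\mathcal F_5$, use $\nabla^2W_0=0$. In $\mathcal F_6$, the singular terms combine as $-\sigma^{-2}+\cot^2\theta=-1$.

Counting powers of $r$ shows that every expression is uniformly bounded. The local maps are analytic and vanish at $(Z,\eta)=(0,0)$, so the decay $r^{-\delta}$ of $Z$ passes to $\mathcal F$. Finally, for $\|Z\|\le\rho_0|Q|$ we have $\nabla\psi/r,\nabla\chi/r=O(Qr^{-\delta})$ and $\Xi=O(Q^2r^{-2})$. Then (5) gives (12). ∎

### B. A maximum principle estimate

Define

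$$
L_{n,p}=\partial_s^2+nc\,\partial_s+\partial_\theta^2+p\cot\theta\,\partial_\theta .
$$

For $m>0$ this is the Laplacian on invariant functions on $H^{n+1}\times S^{p+1}$. For $m=0$ it is the Laplacian on $\mathbb R\times S^{p+1}$ plus $n\partial_s$. Even Hölder functions lift to these spaces with equivalent norms, so the interior Schauder estimates [14] hold uniformly, including at the axis and the horizon.

From $r_{ss}=c\,r_s=r-1$ and $\Delta\le r(r-1)$ we obtain

$$
(\partial_s^2+nc\,\partial_s)\,r^{-\delta}\le-\delta(n-\delta)\left(1-\frac1r\right)r^{-\delta}.\tag{13}
$$

**Lemma 2.** *Consider a parity-preserving operator*

$$
(\mathsf LV)_A=L_{n,p_A}V_A+\sum_{B<A}\beta_{AB}\,\sigma^{-1}\partial_\theta V_B+(\text{terms of order at most one}),
$$

*with coefficients uniformly bounded in $C^{j,\alpha}$. Let $(V,V')=\sum_A\int_0^\pi V_AV'_A\,\sigma^{p_A}d\theta$ and $N(s)^2=(V,V)$. Suppose that, wherever $N>0$,*

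$$
(\mathsf LV,V)\le N\,(N_{ss}+ncN_s-\mu N),\tag{14}
$$

*where $0\le\mu(r)\le1$ and $\mu+\delta(n-\delta)(1-1/r)\ge c_0>0$. Then $\mathsf L:C^{j+2}_\delta\to C^j_\delta$ has a uniformly bounded inverse. The same holds for $L_{n,p}$ on functions of zero mean for $\sigma^pd\theta$.*

*Proof.* The function $h=r^\delta N$ is bounded. For small $t>0$, consider a maximum point of $h-t\sqrt{1+s^2}$. At that point $h_s$ and $ch_s$ are $O(t)$, and $h_{ss}\le t$. Unless $h$ vanishes there, (13) and (14) give $c_0h\le C\|\mathsf LV\|_{C^j_\delta}+Ct$. Letting $t\to0$ we find

$$
\sup r^\delta N\le C\|\mathsf LV\|_{C^j_\delta}.
$$

Next apply the Schauder estimate to $V_1,V_2,\dots$ in this order. Each term $\sigma^{-1}\partial_\theta V_B$ is controlled by an earlier step, so

$$
\|V\|_{C^{j+2}_\delta}\le C\left(\|\mathsf LV\|_{C^j_\delta}+\|V\|_{C^{j+1}_\delta}\right).
$$

By interpolation, the last norm is at most a small multiple of the left side plus $C\sup r^\delta N$. This proves the a priori bound.

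For surjectivity, let $\mathsf L_0=\mathrm{diag}(L_{n,p_A}-1)$. It satisfies (14) with $\mu=1$. It is onto: solve Dirichlet problems on $|s|\le S$, use the barrier $r^{-\delta}$, and let $S\to\infty$. All convex combinations of $\mathsf L$ and $\mathsf L_0$ satisfy the hypotheses, so the method of continuity [14] applies.

On functions of zero mean, $L_{n,p}$ satisfies (14) with $\mu=1$, because the first nonzero eigenvalue of $S^{p+1}$ is $p+1$. The same proof then applies. ∎

### C. The spectral gap in the throat

Let $\mathsf L$ be the derivative of $(\mathcal F_1,\dots,\mathcal F_4)$ with respect to $V$ at the seed. Linearizing (7) shows that it has the form required in Lemma 2, with $n=1$ and $p_A=(1,3,3,5)$. The terms $\sigma^{-1}\partial_\theta V_B$ arise from varying $e^{2u}$ in $\mathcal F_2$ and $\mathcal F_3$, and from varying $e^{4u}$ and $\psi\nabla\chi$ in $\mathcal F_4$.

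At $\eta=0$, the quantities $(\mathcal F_1,\sigma\mathcal F_2,\sigma\mathcal F_3,\sigma^2\mathcal F_4)$ are the orthonormal components of the tension field of $\Phi$. So $\mathsf L$ is the Jacobi operator

$$
\xi\mapsto W_0^{-1}D_i(W_0D_i\xi)+R(\xi,\Phi_i)\Phi_i ,
$$

where $D$ and $R$ are the connection and curvature of the target. In this subsection $\Phi$ denotes the seed.

Here $N^2=\int|\xi|^2\sigma\,d\theta$. Integrate by parts in $\theta$, and use $N_s^2\le\int|D_s\xi|^2\sigma\,d\theta$ together with the curvature bound. The result is

$$
(\mathsf LV,V)\le N(N_{ss}+cN_s)-\mathcal Q,\qquad 
\mathcal Q=\int_0^\pi\left(|D_\theta\xi|^2+|\xi\wedge\Phi_\theta|^2\right)\sigma\,d\theta .\tag{15}
$$

Positivity of $\mathcal Q$ alone is not enough, because the barrier (13) degenerates as $r\to1$.

**Lemma 3.** *There is a constant $r_*>1$ such that $\mathcal Q\ge N^2/4$ whenever $r\le r_*$.*

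*Proof.* Put $T=\sigma\Phi_\theta$. The harmonic map equation reads

$$
D_\theta T=-\sigma D_r(\Delta\Phi_r).
$$

For $r\le2$, the explicit seed shows that $\Phi_r$ and $D_r\Phi_r$ have bounded orthonormal components. Both $\Delta$ and $\partial_r\Delta$ are $O(r-1)$, so $|D_\theta T|\le C(r-1)$. On the axis $|T|=1$. Hence $\big||T|-1\big|\le C(r-1)$ for all $\theta$.

Let $\xi_\parallel=\langle\xi,T\rangle/|T|$. The equatorial reflection acts on the target by the isometry $(\chi,v)\to(-\chi,-v)$. It preserves $\xi$ and reverses $T$, so $\xi_\parallel$ is odd and has zero mean on the sphere. The Poincaré inequality on $S^2$ gives

$$
\int\xi_\parallel^2\,\sigma\,d\theta\le\frac12\int(\partial_\theta\xi_\parallel)^2\sigma\,d\theta\le\int|D_\theta\xi|^2\sigma\,d\theta+C(r-1)^2N^2 .
$$

For $r$ close to $1$, the transverse part obeys

$$
|\xi|^2-\xi_\parallel^2=\frac{\sigma^2|\xi\wedge\Phi_\theta|^2}{|T|^2}\le2|\xi\wedge\Phi_\theta|^2 .
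$$

Adding the two bounds gives $N^2\le2\mathcal Q+C(r-1)^2N^2$, and the claim follows. ∎

Lemma 2 therefore applies to $\mathsf L$, with $\mu=1/4$ for $r\le r_*$ and $\mu=0$ otherwise.

We can now invert the full linearization $\mathcal F'$ of $\mathcal F$ at $(Z,\eta)=(0,0)$, which is block triangular.

1. The fifth equation is $L_{2,2}\ell=h$, for a given source $h$. Lemma 2 gives $\hat\ell$. The mean part is $y_s+2cy=\bar h$, whose only bounded solution is $y=\Delta^{-1}\int\Delta\bar h\,ds$, integrated from the horizon. Since $\partial_s\ln(\Delta r^{-\delta})\ge1$, we have $|y|\le r^{-\delta}\sup r^\delta|\bar h|$. Derivative bounds follow from the Schauder estimate.
2. The first four equations are $\mathsf LV=$ source, once $\nabla\ell$ is known.
3. The last equation is $L_{0,0}\hat k=$ source, once $V$ is known.

Hence

$$
\|(\mathcal F')^{-1}\|\le C\qquad\text{for all }a^2+Q^2\le1 .\tag{16}
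$$

## IV. The rotating black hole solutions

### A. Derivation of the solutions

For $Q=0$ the solution is Kerr, so assume $Q\ne0$. Consider the map

$$
Z\mapsto Z-(\mathcal F')^{-1}\mathcal F(Z,\eta)\tag{17}
$$

on the ball $\|Z\|\le\rho|Q|$, with $\rho\le\rho_0/2$. By Lemma 1, Cauchy's estimates and (16), its Lipschitz constant is at most $C(\rho+|\eta|Q^2)$. It moves the origin by at most $C|\eta||Q|^3$.

Choose first $\rho$ and then $c_*$ small. For all complex $\eta$ with $|\eta|Q^2\le c_*$, the map (17) is then a contraction of the ball. Its fixed point is a uniform limit of iterates holomorphic in $\eta$, so

$$
Z=\sum_{n\ge1}\eta^nZ_n,\qquad \|Z\|\le C|\eta||Q|^3 .\tag{18}
$$

From now on $\eta$ is real, and so is $Z$.

So far we know only that $\mathcal F_6=\lambda(s)$ for some bounded function $\lambda$, and the constraint has not been imposed. We now show that both $\lambda$ and $\tau$ vanish. Define

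$$
P=W_s-iW_\theta,\qquad G=\frac{\tau_{ss}-i\tau_{s\theta}}{P}.
$$

Since $|c|\ge1$ and $\nabla\ell$ is small, $|P/W|\ge(|c|+|\cot\theta|)/2$. Equation (9) and $\mathcal F_5=0$ give

$$
(\partial_s+i\partial_\theta)G=-\lambda(s)+\frac{Wf_K}{P}\,G,\qquad\left|\frac{Wf_K}{P}\right|\le C|\eta|Q^4 .\tag{19}
$$

Insert (10) in (8) and subtract the seed, for which $\tau=0$. One finds that $\tau_{ss}/W$ is bounded and continuous, while

$$
\frac{\tau_{s\theta}}{W}=c\,(\ell-k)_\theta-\cot\theta\,(k+2V_1)_s+(\text{bounded continuous terms}).\tag{20}
$$

Therefore $G$ is bounded and continuous on the whole cylinder $\mathbb R\times S^1$. It vanishes on the axis, because $(\ell-k)_\theta$ and $k+2V_1$ vanish there. By continuity of $G$, Eq. (19) holds in the sense of distributions across the axis and across $s=0$.

On bounded functions of zero $\theta$-mean, $\partial_s+i\partial_\theta$ is injective by Liouville's theorem. It is inverted by convolution with the integrable kernel

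$$
\frac1{4\pi}\left[\coth\frac{s+i\theta}{2}-\mathrm{sgn}\,s\right].
$$

Applying $\Pi$ to (19), with the average now taken over $S^1$, removes $\lambda$. Hence $\sup|\Pi G|\le C|\eta|Q^4\sup|G|$.

Because $G$ vanishes at $\theta=0$, its mean equals $-\Pi G|_{\theta=0}$. It follows that

$$
\sup|G|\le2C|\eta|Q^4\sup|G| .
$$

For $c_*$ small this forces $G=0$, and then (19) gives $\lambda=0$.

All the field equations of (3) now hold. We recover $\omega$ and $A_t$ from (6), normalized to vanish at infinity, and $g$ from (2). The electromagnetic field in the orthonormal frame of (4) is $O(Q/r)$, so the weak-field condition of Sec. II A holds if $(|\epsilon|+|b|)Q^2$ is small. Restoring $M_0$, we arrive at the main result. Its geometric assertions are proved in Sec. IV B.

> **Theorem.** Fix a finite degree of differentiability. There is a constant $c_*>0$ with the following property. Let $m^2=M_0^2-a^2-Q^2\ge0$ and
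> $$(|\epsilon|+|b|)\,Q^2\le c_*M_0^4 .$$
> Then the theory (1) has a stationary, axisymmetric, asymptotically flat exterior solution of that differentiability. It has a regular axis, charge $Q$ and angular momentum $J=aM_0$. Moreover:
>
> 1. It is given by (2), (4), (6), (10) and the series (18), which converges in the disc $|\eta|Q^2<c_*M_0^4$ for every $m\ge0$.
> 2. If $m>0$, it is bounded by a regular bifurcate Killing horizon.
> 3. If $m=0$, it ends in an AdS$_2$ throat. Each of the metrics $g$ and $q$ extends continuously through a degenerate future horizon.
> 4. Its mass is given by (24). If $\eta<0$, $Q\ne0$ and $m$ is small enough, it is lighter than every Kerr-Newman black hole with the same $J$ and $Q$.

### B. Properties of the solutions

#### 1. Axis and asymptotics

The functions $e^{2u+2K}$ and $e^{-2u}/\sigma^2$ are even in $\theta$, and by (11) they agree on the axis. An even $C^j$ function is a $C^{\lfloor j/2\rfloor}$ function of the square of its argument. Taking $j$ large therefore gives any prescribed differentiability at the axis, and likewise at the horizon below.

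At infinity, (6) gives $\omega=O(r^{-1-\delta})$. The metric $q$ is thus asymptotically flat of order $\delta>1/2$, with field strength $O(r^{-1-\delta})$. The difference $g-q$ is $O(r^{-2-2\delta})$ and does not affect the asymptotic charges.

The electric charge is $\frac12[\chi(0)-\chi(\pi)]$, which (10) leaves unchanged. The Komar angular momentum is

$$
J=\frac14\lim_{r\to\infty}\int_0^\pi\Theta_\theta\,d\theta=\frac14[v(\pi)-v(0)]+\frac12\lim_{r\to\infty}\int_0^\pi\psi\chi_\theta\,d\theta .
$$

At large $r$, the equation $\mathcal F_2=0$ takes the form $(L_{1,3}-2)V_2=O(r^{-3/2})$. Indeed, all other terms are quadratic in $Z$ or carry a factor $1/r$. The maximum principle with barrier $r^{-3/2}$ gives $V_2=O(r^{-3/2})$.

Hence $\psi\chi_\theta=O(r^{-1/4})$, and the last integral tends to zero. The axis values of $v$ are those of the seed, so $J=aM_0$.

#### 2. Non-degenerate horizons

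Let $m>0$. At $s=0$, Eq. (20) gives $G=-i(\ell-k)_\theta$, so $\ell-k$ is constant there. Therefore

$$
W^2e^{-2K}=\kappa^2s^2\left[1+O(s^2)\right],\qquad \kappa=\frac{m\,e^{\ell-k}|_{s=0}}{r_+^2+a^2}>0,\qquad r_+=1+m ,
$$

with $\kappa$ constant.

By (6), $\omega$ and $A_t$ are even in $s$. The same equations show that $\omega$ has a constant value $\Omega_H$ at $s=0$, and that $A_t+\Omega_H\psi$ is constant there too.

It follows that $q$ and $F$ are regular in the Kruskal coordinates $se^{\pm\kappa t}$, $\theta$, $\phi-\Omega_Ht$. So is $g$, which is an analytic function of $q$ and $F$. This proves item 2.

#### 3. The extremal throat

Let $m=0$. We first show that $Z$ converges as $s\to-\infty$. Introduce the weights

$$
w_t=\left(\frac{1+e^s}{t+e^s}\right)^{\beta},\qquad 0<t\le1 .
$$

The derivatives of $\ln w_t$ are $O(\beta)$, uniformly in $t$. Conjugation by $w_t$ thus changes $\mathcal F'$ by $O(\beta)$ in operator norm. For a small fixed $\beta\in(0,1)$, the bound (16) then holds in the norms weighted by $w_t$, uniformly in $t$.

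Let $Z^h(s)=Z(s-h)$ with $0\le h\le1$. The coefficients of $\mathcal F$ are smooth functions of $r=1+e^s$, so $\mathcal F(Z^h,\eta)=O(e^s)$ for $s\le0$. Absorbing the small nonlinear terms by the local bounds of Lemma 1, we obtain

$$
\|w_t(Z-Z^h)\|\le C\|w_t\,\mathcal F(Z^h,\eta)\|\le C .
$$

Let $t\to0$ and sum over unit translations. This gives

$$
Z=Z_\infty(\theta)+O(e^{\beta s}),\tag{21}
$$

in the local Hölder norms. In particular $W=e^{\nu s}W_\infty(\theta)[1+O(e^{\beta s})]$, with $\nu=1+y_\infty$ close to $1$.

In the limit, $\tau_{s\theta}=0$ becomes $\partial_\theta W_\infty=W_\infty\partial_\theta K_\infty$. So $W_\infty e^{-K_\infty}$ is a constant. Define $R=\nu W_\infty e^{-K_\infty}e^{\nu s}$.

Equations (6) and $\mathcal F_4=0$ give $\omega=\Omega_H+\omega_1R+O(Re^{\beta s})$, with constants $\Omega_H$ and $\omega_1$. The near-horizon limit of $q$ is therefore

$$
\frac{e^{2u_\infty+2K_\infty}}{\nu^2}\left(-R^2dt^2+\frac{dR^2}{R^2}+\nu^2d\theta^2\right)+e^{-2u_\infty}\left(d\tilde\phi-\omega_1R\,dt\right)^2,\tag{22}
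$$

where $\tilde\phi=\phi-\Omega_Ht$. This is a regular near-horizon solution of (3), of the class integrated in [8] for the usual Born-Infeld sign.

The limiting electric and magnetic fields are radial. By (2), $g$ then has a limit of the same type, in which the AdS$_2$ part and the angular part are rescaled by positive functions of $\theta$.

We now construct the extension. With $x=1/R$, either metric can be written as

$$
\mathcal N^2(-dt^2+\mathsf h)+X(d\phi-\omega\,dt)^2 .
$$

The functions $\mathcal N^2x^2$ and $X/\sigma^2$ tend to positive limits. After decreasing $\beta$, we have $\omega=\Omega_H+\omega_1/x+O(x^{-1-\beta})$. The two-metric $\mathsf h$ approaches a flat cone $dx^2+x^2h(\theta)^2d\theta^2$, with relative error $O(x^{-\beta})$. These estimates may be differentiated twice with $x\partial_x$ and $\partial_\theta$.

Consequently the Gauss curvature of $\mathsf h$ is $O(x^{-2-\beta})$, and $\mathrm{Hess}(x^2)=2\mathsf h+O(x^{-\beta})$.

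Shoot unit-speed geodesics of $\mathsf h$ normally from a circle $x=x_0\gg1$, with $\theta\in S^1$. Label them by their initial angle $\vartheta$, and let $z$ be $x_0$ plus arc length. Integrating the Hessian estimate gives

$$
\frac xz=1+O(z^{-\beta}),\qquad \frac{dx}{dz}=1+O(z^{-\beta}).
$$

The geodesics thus make an angle $O(z^{-\beta/2})$ with the radial direction, and $\theta$ converges uniformly along them.

Let $Y$ be the length of $\partial_\vartheta$. It obeys the Jacobi equation with curvature $O(z^{-2-\beta})$, so $Y/z$ stays positive and converges uniformly to a positive limit. The normal exponential map is then a proper local diffeomorphism that is one-to-one on the initial circle. Hence $(z,\vartheta)$ are coordinates on the end, and $\mathsf h=dz^2+Y^2d\vartheta^2$.

The angle estimate also gives $\partial_\vartheta\omega=O(z^{-1-\beta/2})$. So $U=\int_{x_0}^z\partial_\vartheta\omega\,dz$ converges uniformly. Define

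$$
\hat t=t-z,\qquad \varrho=\frac1z,\qquad \hat\phi=\phi-\Omega_Ht-\int_{x_0}^z(\omega-\Omega_H)\,dz .
$$

The metric becomes

$$
\mathcal N^2z^2\left[-\varrho^2d\hat t^{\,2}+2\,d\hat t\,d\varrho+\frac{Y^2}{z^2}d\vartheta^2\right]+X\left[d\hat\phi-(\omega-\Omega_H)\,d\hat t+U\,d\vartheta\right]^2 .\tag{23}
$$

It extends continuously and non-degenerately to $\varrho=0$, and hence beyond. The surface $\varrho=0$ is null. Its generator is $\partial_t+\Omega_H\partial_\phi$, whose squared norm is $O(\varrho^2)$. This proves item 3.

#### 4. Mass and the Kerr-Newman bound

Subtract the seed from $\mathcal F_6=0$ and multiply by $W_0$. Since $\Phi_0$ is a harmonic map and $\nabla^2W_0=0$,

$$
\nabla\!\cdot\!\left[W_0\nabla k-k\nabla W_0+2W_0\langle\xi,\nabla\Phi_0\rangle\right]=-W_0\left[f+O(\|Z\|^2r^{-2\delta})\right].
$$

The right side is integrable because $2\delta>1$. There are three boundary fluxes:

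- On the axis the flux is proportional to $k+2V_1$, so it vanishes.
- At the horizon it is $m\int k\sigma\,d\theta=O(m|\eta||Q|^3)$.
- At infinity it is the limit of $r\int(k_s-k-2V_1)\sigma\,d\theta$. Inserting (4) in the ADM integral shows that this equals $-4(M-M_0)$.

On the seed, $(\mathrm{tr}\,\Xi)^2-4\det\Xi=Q^4/\Sigma^4$. Thus $f=\eta Q^4/\Sigma^3+O(\eta^2Q^6r^{-2})$. In units $M_0=1$ we find

$$
M=1+\frac{\eta Q^4}{4}\,\mathcal I+O\left(\eta^2Q^6+m|\eta||Q|^3\right),\tag{24}
$$

where

$$
\mathcal I=\int_{r_+}^\infty\! dr\int_0^\pi\frac{\sigma\,d\theta}{\Sigma^3}
=\frac{3r_+^4+2a^2r_+^2+3a^4}{16a^4r_+^3(r_+^2+a^2)}-\frac{3(r_+^4-a^4)}{16a^5r_+^4}\arctan\frac a{r_+}.
$$

For $a\to0$ this tends to $2/(5r_+^5)$. First-order shifts of this kind are known from effective field theory [15]. What (24) adds is that the shift belongs to an actual solution, with an error bound that is uniform down to $m=0$.

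The least mass of a Kerr-Newman black hole with given $J$ and $Q$ is

$$
M_{\rm ext}=\left[\tfrac12\left(Q^2+\sqrt{Q^4+4J^2}\right)\right]^{1/2}=1-O(m^2).
$$

The integral $\mathcal I$ is bounded below by a positive constant. After decreasing $c_*$, there is therefore a constant $c_1>0$ such that

$$
\eta<0,\quad Q\neq0,\quad 0\le m\le c_1|\eta|^{1/2}Q^2\quad\Longrightarrow\quad M<M_{\rm ext}(J,Q).
$$

For $m>0$ these black holes have regular non-degenerate horizons, although the Kerr-Newman metric with the same $M$, $J$ and $Q$ is a naked singularity. They occur in EiBI-Maxwell theory with $\epsilon<0$ and in the usual Einstein-Born-Infeld theory. The admissible range of $m$ shrinks with the coupling, so this conclusion depends on the uniformity in (16). This completes the proof of the theorem.

## V. Conclusion

The rotating black hole of [3] lives on the line $b=-\epsilon$ in the space of couplings. We have constructed its counterparts in a full neighbourhood of the origin of that space, which includes the Maxwell case $b=0$. The size of the neighbourhood is set by $Q^2/M_0^4$ alone and stays finite at zero temperature. The extremal solutions provide asymptotically flat exteriors for weakly coupled near-horizon geometries of the type found in [8].

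Uniform convergence is compatible with the divergent tidal forces reported in [1]. Our norms control derivatives with respect to $s$, which is logarithmic in the affine distance to the horizon. They do not control the derivatives measured by an infalling observer. For the same reason we obtain only a continuous extension through the degenerate horizon, and [1] indicates that a smooth one should not be expected in general.

Several questions remain. We have not computed $c_*$, which our argument allows to depend on the chosen differentiability, and we have not addressed the interior or dynamical stability. Some restriction on the coupling is necessary, since extremal Born-Infeld horizons cease to exist at small charge and angular momentum [8]. Following the present family up to that threshold is the natural next step.
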